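\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmKZ}{Theorem (Kapitanski--\v Zivanovi\'c)}
\newtheorem*{thmHL}{Theorem (Hale--Lopes, Nussbaum)}
\newtheorem*{assA}{Assumption 1}
\newtheorem*{assAp}{Assumption 1$'$}
\newtheorem*{assB}{Assumption 2}

\newcommand{\X}{\mathfrak X}
\newcommand{\Sk}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\B}{\mathbf B}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Dynamics with Choice without Uniform Dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapitanski and \v Zivanovi\'c proved that dynamics with choice has a global compact attractor if the operators are condensing and one bounded set absorbs all bounded sets, uniformly over the strategies. We show that it is enough to absorb each trajectory separately. There is then a compact invariant set that attracts a neighborhood of every compact set, as well as every bounded set with a bounded trajectory. This follows from a necessary and sufficient condition that is valid for arbitrary continuous operators and arbitrary subshifts. For a single operator, it answers an old question: a point dissipative condensing map is compact dissipative, and therefore, in a Banach space, has a fixed point. We show by example that some bounded sets may fail to be attracted, and we prove that for unrestricted choice this failure can always be removed by a change of metric.
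\end{abstract}

\section{Introduction}\label{intro}

A discrete system whose law of motion may change from step to step is described by a state space $X$ and a list of maps $S_0,\dots,S_{N-1}:X\to X$. Throughout, $(X,d)$ is a non-empty complete metric space, the maps are continuous, and $N\ge1$. A {\it strategy} is an infinite string $w=w(0)w(1)\dots$ in the symbols $0,\dots,N-1$. The strategies form a compact metric space $\Sigma$, on which the shift $\sigma$ acts. We write $w[n]$ for the first $n$ letters of $w$, and for a word $v$ of length $|v|=n$ we put $S_v=S_{v(n-1)}\circ\dots\circ S_{v(0)}$. The {\it trajectory} of $x\in X$ under $w$ is the sequence $S_{w[n]}(x)$, $n\ge0$. The Hutchinson--Barnsley operator is $F(A)=S_0(A)\cup\dots\cup S_{N-1}(A)$.

Fix a subshift $\Lambda$ of allowed strategies, that is, a non-empty closed set $\Lambda\subset\Sigma$ with $\sigma(\Lambda)=\Lambda$. Kapitanski and \v Zivanovi\'c \cite{KZ} study all the trajectories at once by means of the map
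\[
\Sk(x,w)=\bigl(S_{w(0)}(x),\,\sigma(w)\bigr)\qquad\text{on}\quad \X_\Lambda=X\times\Lambda .
\]
They call this {\it dynamics with choice} if $\Lambda=\Sigma$, and {\it dynamics with restricted choice} in general. Their main theorem rests on two hypotheses. (The terms in the second one are recalled in section \ref{mnc}.)

\begin{assA}
There is a closed bounded set $\B\subset X$ such that, for each bounded $A\subset X$, we have $S_v(A)\subset\B$ for all sufficiently long words $v$.
\end{assA}

\begin{assB}
The maps $S_j$ are condensing with respect to one measure of noncompactness $\psi$.
\end{assB}

\begin{thmKZ}
Under Assumptions 1 and 2, the system $(\X_\Lambda,\Sk)$ has a global compact attractor, that is, a smallest compact set attracting every bounded set. It is the union of all bounded complete trajectories. If $\Lambda=\Sigma$, it has the form $K\times\Sigma$.
\end{thmKZ}

In Assumption 1 the time needed to enter $\B$ must be uniform over bounded sets and over strategies. The original notion of dissipativity, due to Levinson \cite{Lev}, asks for no uniformity.

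\begin{assAp}
There is a closed bounded set $\B\subset X$ such that, for each $x\in X$ and each $w\in\Lambda$, we have $S_{w[n]}(x)\in\B$ for all $n\ge m(x,w)$.
\end{assAp}

A single map with this property is called {\it point dissipative}. It is called {\it compact dissipative} if one bounded set absorbs every compact set. For compact maps, point dissipativity already gives a global compact attractor (Billotti and LaSalle \cite{BL}). For condensing maps, the existence theorems known to us all contain an additional uniform hypothesis. They assume compact dissipativity, or boundedness of the trajectories of compact sets, or something stronger; see Hale \cite{Hale}, Cheban \cite{Cheban}, Magal and Zhao \cite{MZ}, and Smith and Thieme \cite{ST}. The closest of these to our results is the theorem in \cite{MZ}. It produces the attractor considered below for a point dissipative, asymptotically smooth map, {\it provided} that every compact set has a bounded trajectory. Whether point dissipativity implies compact dissipativity is recorded as an open question by Massatt \cite{Mas83}, already for $\alpha$-contractions, and we know of no answer in the literature.

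\medskip

We show that no uniform hypothesis is needed. Following \cite{ST}, we call a compact set $\M$ with $\Sk(\M)=\M$ an {\bf attractor of neighborhoods} if it attracts some neighborhood of every compact set. Such a set is unique, and its definition involves only the topology. A global compact attractor is an attractor of neighborhoods, and the two notions agree when bounded sets are relatively compact.

In place of Assumption 2 we use a notion of Rybakowski \cite{Ryb}. A closed set $W\subset X$ is {\it admissible} if the sequence $S_{w_k[n_k]}(x_k)$ has a convergent subsequence whenever $w_k\in\Lambda$, $n_k\to\infty$, and $S_{w_k[i]}(x_k)\in W$ for $0\le i\le n_k$. Our first theorem assumes nothing about the maps beyond continuity.

\begin{theorem}\label{one}
The system $(\X_\Lambda,\Sk)$ has an attractor of neighborhoods, $\M$, if and only if the following three conditions hold.
\begin{enumerate}
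\item[(A)] The trajectory of every $x\in X$ under every $w\in\Lambda$ is relatively compact.
\item[(B)] Some compact subset of $X$ meets the closure of every such trajectory.
\item[(C)] Every compact $C\subset X$ with $C\subset F(C)$ has an admissible neighborhood.
\end{enumerate}
In that case $\M$ has the following properties.
\begin{enumerate}
\item[(1)] $\M$ is the union of all relatively compact complete trajectories. It is the largest compact invariant set, and it is Lyapunov stable.
\item[(2)] $\M$ attracts $A\times\Lambda$ if and only if one admissible set contains $S_{w[n]}(A)$ for all $w\in\Lambda$ and all $n\ge m$, for some $m$.
\item[(3)] If $\Lambda=\Sigma$, then $\M=K\times\Sigma$, where $K$ is the largest compact set with $F(K)=K$. If $\Lambda$ is sofic, then there are only finitely many different slices $\{x:(x,w)\in\M\}$.
\end{enumerate}
\end{theorem}

Conditions (A) and (B) test one trajectory at a time, and (C) is local. None of the three can be dropped (section \ref{indep}). For condensing maps the theorem takes the following form. Recall that a strategy is {\it uniformly recurrent} if it belongs to a minimal subshift.

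\begin{theorem}\label{two}
Under Assumption 2 the following are equivalent.
\begin{enumerate}
\item[(a)] The system $(\X_\Lambda,\Sk)$ has an attractor of neighborhoods, $\M$.
\item[(b)] Assumption 1$'$ holds.
\item[(c)] Every trajectory is bounded, and Assumption 1$'$ holds for the uniformly recurrent strategies in $\Lambda$.
\end{enumerate}
In that case $\M$ is the union of all bounded complete trajectories, and it attracts a bounded set $\mathfrak A\subset\X_\Lambda$ if and only if $\bigcup_{n\ge0}\Sk^n(\mathfrak A)$ is bounded.
\end{theorem}

Under Assumptions 1 and 2 the last union is bounded for every bounded $\mathfrak A$. Thus Theorems \ref{one} and \ref{two} contain the theorem of Kapitanski and \v Zivanovi\'c. They also answer the question mentioned above. Here and below $\alpha$ is the Kuratowski measure of noncompactness.

\begin{corollary}\label{hale}
Every point dissipative condensing map of a complete metric space is compact dissipative and has a largest compact invariant set. Every point dissipative $\alpha$-condensing map of a Banach space has a fixed point. More generally, if $X$ is a Banach space and Assumptions 1$'$ and 2 hold with $\psi=\alpha$, then $S_v$ has a fixed point for every non-empty word $v$ such that $vvv\ldots\in\Lambda$.
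\end{corollary}

One would like to go further and conclude from Assumptions 1$'$ and 2 that {\it all} bounded sets are attracted. This is false. For a single map, examples of this kind go back to Cooperman \cite{Coop}; see also \cite{CH,MZ}. In section \ref{bdd} we give an example in Hilbert space in which each $S_j$ separately has the global compact attractor $\{0\}$ and every trajectory under every strategy tends to $0$. The failure, however, lies entirely in the choice of metric.

\begin{theorem}\label{three}
Let $\Lambda=\Sigma$, assume (A), (B) and (C), and let $0<q<1$. Then $X$ has a complete metric, inducing the original topology, in which Assumption 1 holds, the maps $S_j$ take bounded sets to bounded sets, and $\alpha(S_j(A))\le q\,\alpha(A)$ for all bounded $A$. In this metric $\M$ is the global compact attractor.
\end{theorem}

So, for the full shift, (A)--(C) describe exactly the systems that satisfy the hypotheses of \cite{KZ} in some complete metric with the given topology. Theorem \ref{three} is in the spirit of Meyers's converse to the contraction principle \cite{Mey}.

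The main new step is Lemma \ref{key}. Suppose that the compact invariant sets do not all fit into one compact set. Zorn's lemma then gives a minimal closed set with a defect of this kind. On that set Baire's theorem produces a single trajectory that is not relatively compact.

\medskip

{\bf The structure of the paper.} Section \ref{theory} contains the proofs. In sections \ref{attr} and \ref{largest} we treat one continuous map. Section \ref{mnc} relates condensing maps to admissible sets, and in section \ref{dwc} we return to dynamics with choice. Section \ref{ex} contains the examples.

\section{Theory}\label{theory}

\subsection{Attractors: general facts}\label{attr}

Let $(Y,d)$ be a non-empty complete metric space and let $\Phi:Y\to Y$ be continuous. A set $M$ is {\it invariant} if $\Phi(M)=M$. It {\it attracts} $A$ if $\sup_{y\in A}d(\Phi^n(y),M)\to0$. It is {\it Lyapunov stable} if every neighborhood of $M$ contains all the forward images of some other neighborhood of $M$. A neighborhood of a set is any set whose interior contains it.

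A {\it segment} of length $n$ is a finite sequence $y,\Phi(y),\dots,\Phi^n(y)$. A closed set $W$ is {\it admissible} if, for every sequence of segments in $W$ whose lengths tend to infinity, the last points have a convergent subsequence. Closed subsets of admissible sets are admissible.

\begin{theorem}\label{abstract}
The map $\Phi$ has an attractor of neighborhoods, $M$, if and only if
\begin{enumerate}
\item[(H1)] every trajectory is relatively compact;
\item[(H2)] some compact set $J$ meets the closure of every trajectory;
\item[(H3)] every compact invariant set has an admissible neighborhood.
\end{enumerate}
In that case $M$ is the union of all relatively compact complete trajectories. It is Lyapunov stable, and it attracts every set $A$ for which $\bigcup_{n\ge m}\Phi^n(A)$ lies in an admissible set for some $m$.
\end{theorem}

The proof is given in section \ref{largest}. We first collect three lemmas, which use standard compactness arguments of the kind found in \cite{Ryb}.

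A {\it past} of a point $y_0$ is a sequence $(y_0,y_{-1},y_{-2},\dots)$ with $\Phi(y_{-i-1})=y_{-i}$ for all $i\ge0$. We regard pasts as points of the metrizable product $Y^{\mathbb N}$. A past is called relatively compact if its set of values is. For a closed set $Z$ put
\[
P(Z)=\{y\in Y:\ y\text{ has a relatively compact past lying in }Z\}.
\]
An {\it exit} from an admissible set $W$ is a past with $y_{-i}\in W$ for all $i\ge1$ and $y_0\notin\Int W$. The set of exits from $W$ is denoted by $E(W)$.

\begin{lemma}\label{limits}
Let $W$ be admissible.
\begin{enumerate}
\item[(a)] Let $(y^k_{-n_k},\dots,y^k_0)$ be segments with $n_k\to\infty$, all of whose points, except possibly the last, are in $W$. Then a subsequence converges coordinatewise to a past with $y_{-i}\in W$ for $i\ge1$.
\item[(b)] The sets $P(W)\subset Y$ and $E(W)\subset Y^{\mathbb N}$ are compact. Every past lying in $W$, and every exit from $W$, is relatively compact.
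\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $i\ge1$, the point $y^k_{-i}$ ends a segment of length $n_k-i$ in $W$. So a diagonal subsequence converges in each coordinate $i\ge1$. By continuity $y_0^k=\Phi(y^k_{-1})$ converges too, and the limit is a past. This proves (a).

By (a), the pasts with $y_{-i}\in W$ for $i\ge1$ form a compact subset of $Y^{\mathbb N}$. The exits form a closed subset of it, and so do the pasts lying in $W$. Hence the points that have a past in $W$ form a compact set. This set contains every point of every past lying in $W$. Such pasts are therefore relatively compact, and the set equals $P(W)$. Finally, an exit is a past lying in $W$ with one point added.
\end{proof}

\begin{lemma}\label{exit}
Let $W$ be admissible, let $Z$ be closed, and let the trajectory of $x$ lie in $\Int W$. Suppose that every neighborhood of $x$ contains the first point of a segment that lies in $Z$ and ends outside $W$. Then some exit from $W$ lies in $Z$.
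\end{lemma}

\begin{proof}
Take such segments with first points $x_k\to x$, and cut each one at the first time $n_k$ at which it is outside $W$. Since $\Phi^n(x)\in\Int W$ for every $n$, we have $n_k\to\infty$. The limit given by Lemma \ref{limits}(a) lies in $Z$ and is an exit.
\end{proof}

\begin{lemma}\label{local}
If (H3) holds, then every compact set has an admissible neighborhood.
\end{lemma}

\begin{proof}
Let $C$ be compact. The union $I$ of the complete trajectories lying in $C$ is compact and invariant. Let $W$ be an admissible neighborhood of $I$ (empty if $I$ is empty), and put $C_\ell=\{y:d(y,C)\le1/\ell\}$.

For some $\ell$, every segment of length $2\ell$ in $C_\ell$ has its midpoint in $W$. Otherwise, choose for each $\ell$ a segment violating this and index it by $-\ell,\dots,\ell$. Since $C$ is compact, a diagonal subsequence converges to a complete trajectory in $C$ that has a point outside $\Int W$. This contradicts $I\subset\Int W$.

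For this $\ell$, a segment in $C_\ell$ of length greater than $2\ell$ becomes a segment in $W$ after $\ell$ points are removed at each end. Since $W$ is admissible and $\Phi^\ell$ is continuous, $C_\ell$ is admissible.
\end{proof}

\subsection{The largest compact invariant set}\label{largest}

\begin{lemma}\label{key}
Under (H1)--(H3), the set $P(Y)$ is relatively compact.
\end{lemma}

\begin{proof}
Call a closed set $Z\subset Y$ {\it large} if $P(Z)$ is not relatively compact. We assume that $Y$ is large and derive a contradiction.

For closed $Z$, let $D(Z)$ be the set of those $x\in J$ that have the following property: for every open $U\ni x$ and every admissible $W$, some segment in $Z$ starts in $U$ and ends outside $W$. The set $D(Z)$ is closed in $J$, hence compact. Also, $Z\subset Z'$ implies $D(Z)\subset D(Z')$.

\step{Step 1. If $Z$ is large, then $D(Z)$ is not empty.}

\noindent Choose points $p_i\in P(Z)$ with no convergent subsequence, and a relatively compact past $\xi_i$ of $p_i$ lying in $Z$. The limit points of $\xi_i$, as time tends to $-\infty$, form a non-empty closed set which $\Phi$ maps into itself. This set contains the closure of a trajectory, so by (H2) it contains a point $x_i\in J$. Passing to a subsequence, we may assume that $x_i\to x\in J$.

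Let $U\ni x$ be open and let $W$ be admissible. The set $P(W)$ is compact, so for large $i$ we have both $p_i\notin P(W)$ and $x_i\in U$. The first fact shows that $\xi_i$ has a point outside $W$. The second shows that $\xi_i$ visits $U$ at arbitrarily early times. So a piece of $\xi_i$ starts in $U$ and ends outside $W$. Hence $x\in D(Z)$.

\step{Step 2. The intersection of a chain of large sets is large.}

\noindent Let $\mathcal C$ be a non-empty family of large sets, totally ordered by inclusion, and let $Z_*$ be its intersection. The sets $D(Z)$, $Z\in\mathcal C$, are nested, compact and non-empty. So they have a common point $x$.

Suppose that $P(Z_*)$ is relatively compact (possibly empty). By (H1) and Lemma \ref{local}, there is an admissible $W$ whose interior contains $P(Z_*)$ and the trajectory of $x$. By Lemma \ref{exit}, the set $E(W)\cap Z^{\mathbb N}$ is non-empty for each $Z\in\mathcal C$. These sets are nested, and they are compact by Lemma \ref{limits}(b). Hence some exit $(y_0,y_{-1},\dots)$ from $W$ lies in $Z_*$. It is relatively compact, so $y_0\in P(Z_*)\subset\Int W$. This contradicts the definition of an exit.

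\step{Step 3. A minimal large set contains a point whose trajectory is not relatively compact.}

\noindent By Step 2 and Zorn's lemma, there is a large set $Z$ that has no proper large subset. Since $Y$ is complete, $P(Z)$ is not totally bounded. Choose $\epsilon>0$ and $p_1,p_2,\ldots\in P(Z)$ with mutual distances at least $3\epsilon$. For $m\ge1$ put
\[
G_m=\{z\in Z:\ d(\Phi^n(z),p_i)<\epsilon\ \text{ for some } n\ge0\text{ and some }i\ge m\}.
\]
This set is open in $Z$. For every $i\ge m$, it contains every past of $p_i$ that lies in $Z$. Therefore $p_i\in P(\overline{G_m})$ for all $i\ge m$, and $\overline{G_m}$ is large. By minimality, $\overline{G_m}=Z$.

Thus all the $G_m$ are open and dense in the non-empty complete space $Z$. By Baire's theorem they have a common point $z$. The trajectory of $z$ comes within $\epsilon$ of infinitely many $p_i$, so it contains infinitely many points with mutual distances greater than $\epsilon$. This contradicts (H1).
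\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Suppose that an attractor of neighborhoods exists. Then (H1) holds, and (H2) holds with the attractor as $J$. Every closed set attracted by a compact set is admissible, and this gives (H3).

Conversely, assume (H1)--(H3) and put $M=P(Y)$. Clearly $\Phi(M)=M$. By Lemma \ref{key} the closure $\overline M$ is compact, so $\Phi(\overline M)=\overline M$. Every point of $\overline M$ then has a past in $\overline M$, whence $\overline M=M$. Thus $M$ is compact and invariant. It follows that $M$ is the union of all relatively compact complete trajectories. It is non-empty, since it contains the $\omega$-limit set of each point.

Let $\bigcup_{n\ge m}\Phi^n(A)$ lie in an admissible set $W$. If $y_k\in A$ and $n_k\to\infty$, then by Lemma \ref{limits} a subsequence of $\Phi^{n_k}(y_k)$ converges to a point of $P(W)\subset M$. Hence $M$ attracts $A$.

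Now let $x\in Y$, and let $W$ be an admissible set whose interior contains $M$ and the trajectory of $x$. Such a set exists by Lemma \ref{local}. There is no exit from $W$, because its point $y_0$ would belong to $P(Y)=M\subset\Int W$. By Lemma \ref{exit} with $Z=Y$, some neighborhood $U$ of $x$ satisfies $\Phi^n(U)\subset W$ for all $n\ge0$. So $M$ attracts $U$. Taking finite unions, we see that $M$ attracts a neighborhood of every compact set. For $x\in M$ we may take for $W$ any sufficiently small closed neighborhood of $M$, and this gives Lyapunov stability.

Finally, two attractors of neighborhoods are compact invariant sets that attract each other, so they coincide.
\end{proof}

\subsection{Measures of noncompactness}\label{mnc}

By a {\it measure of noncompactness} on $X$ we mean a function $\psi$ from bounded sets to $[0,\infty)$ that vanishes exactly on the relatively compact sets and satisfies $\psi(A\cup A')=\max\{\psi(A),\psi(A')\}$. In particular, $\psi$ is monotone, and it does not change when finitely many points are removed. (The definition in \cite{KZ} includes a continuity property that we do not need.) An example is the Kuratowski measure $\alpha(A)$, the infimum of those $r$ for which $A$ can be covered by finitely many sets of diameter at most $r$.

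A continuous map $S$ is {\it $\psi$-condensing} if it takes bounded sets to bounded sets and $\psi(S(A))<\psi(A)$ whenever $\psi(A)>0$. It is an {\it $\alpha$-contraction} if, in addition, $\psi=\alpha$ and $\alpha(S(A))\le q\,\alpha(A)$ for a fixed $q<1$.

The next lemma is proved by a known argument, from \cite[\S1.6]{AKPRS}, which is also used in \cite[\S2.3]{KZ}. We include it because no absorbing set is available here.

\begin{lemma}\label{cond}
Under Assumption 2, every closed bounded set $W\subset X$ is admissible.
\end{lemma}

\begin{proof}
Put $W_0=W$ and $W_{n+1}=W\cap F(W_n)$. Call a sequence $(y_k)$ {\it deep} if there are labels $n_k\to\infty$ with $y_k\in W_{n_k}$. It suffices to show that deep sequences are relatively compact. Suppose not, and let $s$ be the supremum of $\psi(\{y_k\})$ over all deep sequences. Then $0<s\le\psi(W)$.

The supremum is attained. Indeed, take deep sequences $y^1,y^2,\dots$ whose measures tend to $s$. Remove from $y^i$ the finitely many terms with label less than $i$, and list all the remaining terms as one sequence $(y_k)$. Only finitely many of its labels lie below any given bound. So $(y_k)$ is deep, $\psi(\{y_k\})=s$, and all its labels $n_k$ are positive.

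Choose $z_k\in W_{n_k-1}$ with $y_k\in F(\{z_k\})$, and let $A$ be the set of all the $z_k$. The sequence $(z_k)$ is deep, so $\psi(A)\le s$. On the other hand, $s\le\psi(F(A))=\max_j\psi(S_j(A))$. This maximum is $0$ if $\psi(A)=0$, and it is less than $\psi(A)$ otherwise. In both cases we have a contradiction.
\end{proof}

\subsection{Dynamics with choice}\label{dwc}

We apply Theorem \ref{abstract} with $Y=\X_\Lambda$ and $\Phi=\Sk$. Since $\Lambda$ is compact, a closed set $W\subset X$ is admissible in the sense of the Introduction if and only if $W\times\Lambda$ is admissible for $\Sk$.

\subsubsection{Proof of Theorem \ref{one}}

By compactness of $\Lambda$, (A) is equivalent to (H1), and (B) is equivalent to (H2). The projection $C\subset X$ of a compact invariant set of $\Sk$ satisfies $C\subset F(C)$, so (C) implies (H3). Conversely, suppose that $\M$ exists, and let $C\subset X$ be any compact set. Then $\M$ attracts $W\times\Lambda$ for some closed neighborhood $W$ of $C$, and this $W$ is admissible. The equivalence is proved.

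Property (1) and the ``if'' part of (2) follow from Theorem \ref{abstract}. For the ``only if'' part, take an admissible neighborhood of the projection of $\M$ onto $X$.

To prove (3), recall that $\M=P(\X_\Lambda)$. A past of $(x,w)$ consists of points $x_0=x,x_{-1},\dots$ and letters $s_1,s_2,\dots$ such that
\[
S_{s_i}(x_{-i})=x_{-i+1}\quad\text{and}\quad s_i\dots s_1w\in\Lambda\qquad(i\ge1).
\]
It is relatively compact exactly when $(x_{-i})$ is. So the slice of $\M$ over $w$ depends only on the set of words $v$ with $vw\in\Lambda$.

If $\Lambda$ is sofic, it is presented by a finite labeled graph. This set of words is then determined by the set of vertices at which some infinite path labeled $w$ begins, so there are finitely many slices. If $\Lambda=\Sigma$, there is only one slice, and $\M=K\times\Sigma$. Since $\Sk(C\times\Sigma)=F(C)\times\Sigma$ for every $C\subset X$, the set $K$ is the largest compact set with $F(K)=K$. \qed

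\subsubsection{Proofs of Theorem \ref{two} and Corollary \ref{hale}}

If (a) holds, then (b) holds with $\B$ the closed $1$-neighborhood of the projection of $\M$ onto $X$. Clearly (b) implies (c).

Assume (c). By Lemma \ref{cond}, condition (C) holds and bounded trajectories are relatively compact, which gives (A). The closure of any trajectory of $\Sk$ is now compact, so it contains a minimal set $L$, and $\Sk(L)=L$. Take $(y,u)\in L$. The projection of $L$ onto $\Lambda$ is a minimal subshift, so $u$ is uniformly recurrent. Since $L$ is the $\omega$-limit set of $(y,u)$, we get $L\subset\B\times\Lambda$. Therefore $L\subset P(\B\times\Lambda)$. The last set is compact by Lemmas \ref{cond} and \ref{limits}, and it does not depend on the trajectory. This gives (B), and (a) follows from Theorem \ref{one}.

By the same two lemmas, bounded complete trajectories are relatively compact. By Lemma \ref{cond} and Theorem \ref{abstract}, $\M$ attracts every $\mathfrak A$ for which $\bigcup_n\Sk^n(\mathfrak A)$ is bounded. Conversely, if a bounded set $\mathfrak A$ is attracted, this union is bounded, because each $\Sk^n(\mathfrak A)$ is bounded and all but finitely many of these sets lie near $\M$. Theorem \ref{two} is proved. \qed

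\medskip

The first assertion of Corollary \ref{hale} is the case $N=1$: the $1$-neighborhood of the attractor absorbs every compact set. The second assertion follows from the first and from this classical result \cite{HL,Nus}, \cite[\S2.6]{Hale}.

\begin{thmHL}
A compact dissipative $\alpha$-condensing map of a Banach space into itself has a fixed point.
\end{thmHL}

For the last assertion, note that $S_v$ is $\alpha$-condensing, and that it is point dissipative by Assumption 1$'$ applied to $w=vvv\dots$. \qed

\subsubsection{Proof of Theorem \ref{three}}

Let $\M=K\times\Sigma$, and put $\theta=q/2$ and $c=\theta/2$. Replacing $d$ by $\min\{d,1\}$, we may assume that $d\le1$.

\step{Step 1. A Lyapunov function.}

\noindent Choose an open set $U\supset K$ such that $U\times\Sigma$ is attracted by $\M$. The numbers
\[
\epsilon_n=\sup\{d(S_v(x),K):\ x\in U,\ |v|\ge n\}
\]
decrease to $0$. The function $\phi(t)=\sum_{n\ge0}c^n\max\{t-\epsilon_n,0\}$ is continuous and non-decreasing on $[0,1]$. It vanishes only at $0$, and $\phi(\epsilon_n)\le c^n$. Define
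\[
V(x)=\sup_v\ \theta^{-|v|}\,\phi\bigl(d(S_v(x),K)\bigr),
\]
where $v$ runs over all finite words, including the empty one.

Each point has a neighborhood $U'$ and a number $m$ such that $S_v(U')\subset U$ whenever $|v|=m$. On $U'$, the terms with $|v|=m+n$ are at most $\theta^{-m}2^{-n}$. So $V$ is a locally uniform limit of finite maxima of continuous functions, and hence it is finite and continuous. By construction, and since $F(K)=K$,
\begin{equation}\label{lyap}
V(S_j(x))\le\theta\,V(x),\qquad V(x)\ge\phi(d(x,K)),\qquad V^{-1}(0)=K .
\end{equation}

\step{Step 2. The metric.}

\noindent Put
\[
\rho(x,y)=\sup_v\,2^{-|v|}\,d(S_v(x),S_v(y)),\qquad e(x,y)=\max_{z\in K}|d(x,z)-d(y,z)| .
\]
Then $\rho$ is a continuous metric with $d\le\rho\le1$ and $\rho(S_j(x),S_j(y))\le2\rho(x,y)$. The pseudometric $e$ satisfies $e\le d$, with $e(x,y)=d(x,y)$ if $y\in K$. By the Arzel\`a--Ascoli theorem, $X$ is totally bounded for $e$. Define
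\[
\delta(x,y)=|V(x)-V(y)|+\min\{V(x),V(y)\}\,\rho(x,y),\qquad d'=\delta+e .
\]
To check the triangle inequality for $\delta$, let $V(x)\le V(z)$. If $V(y)\ge V(x)$, it holds term by term. If $V(y)<V(x)$, then
\[
\delta(x,y)+\delta(y,z)\ge V(z)-V(x)+2\bigl(V(x)-V(y)\bigr)+V(y)\rho(x,z)\ge\delta(x,z),
\]
because $\rho\le1$.

Convergence in $d$ implies convergence in $d'$. Conversely, $d'(x_n,x)\to0$ implies $d(x_n,x)\to0$: use $\rho$ if $V(x)>0$, and use $e$ if $x\in K$. So $d'$ is a metric that induces the original topology.

If $(x_n)$ is $d'$-Cauchy, then $V(x_n)$ converges to some $s\ge0$. If $s>0$, the sequence is $d$-Cauchy and so converges. If $s=0$, then $d(x_n,K)\to0$ by (\ref{lyap}), so a subsequence converges, and hence so does the whole sequence. Thus $d'$ is complete.

\step{Step 3. Assumptions 1 and 2.}

\noindent We have $|V(x)-V(y)|\le d'(x,y)\le\max\{V(x),V(y)\}+1$. So a set is $d'$-bounded exactly when $V$ is bounded on it. By (\ref{lyap}), the maps $S_j$ take bounded sets to bounded sets, and Assumption 1 holds with $\B=\{V\le1\}$.

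Let a bounded set $A$ be covered by finitely many sets of $d'$-diameter at most $r$. Fix $j$ and $\epsilon>0$. Refine the cover, keeping it finite, so that $|V(S_j(x))-V(S_j(y))|\le\epsilon$ and $e(S_j(x),S_j(y))\le\epsilon$ whenever $x$ and $y$ are in the same piece. For such $x$ and $y$,
\[
d'(S_j(x),S_j(y))\le2\epsilon+2\theta\min\{V(x),V(y)\}\,\rho(x,y)\le2\epsilon+qr .
\]
Hence $\alpha(S_j(A))\le q\,\alpha(A)$ in the metric $d'$. The attractor of neighborhoods depends only on the topology, so by Theorem \ref{two} the set $\M$ attracts all $d'$-bounded sets. Being compact and invariant, it is the smallest compact set that does so. \qed

\begin{remark}\rm
Theorem \ref{abstract} also applies in continuous time. Let $\Phi_t$ be a jointly continuous semiflow such that $\Phi_1$ satisfies (H1)--(H3), for instance because it is condensing and point dissipative. Let $M$ be the attractor of $\Phi_1$. Each $\Phi_t(M)$ is compact and $\Phi_1$-invariant, so it lies in $M$. For an integer $n\ge t$ we also have $M=\Phi_t(\Phi_{n-t}(M))\subset\Phi_t(M)$. By compactness of $[0,1]\times M$, the set $M$ attracts a neighborhood of every compact set as $t\to\infty$ through real values.
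\end{remark}

\section{Examples}\label{ex}

We write $e_1,e_2,\dots$ for the standard basis of $\ell^2$. In all the examples $\Lambda=\Sigma$.

\subsection{A bounded set that is not attracted}\label{bdd}

Let $X=\mathbb R\times\ell^2$. Let $T$ be the diagonal operator with $Te_n=(1-1/n)e_n$, and put $g(u)=\|Tu\|/\max\{1,\|u\|\}$. With $h^\pm=\max\{\pm h,0\}$, define
\[
S_0(h,z)=\bigl(-2h^+g(hz),\ z/2\bigr),\qquad S_1(h,z)=\bigl(2h^-g(hz),\ z/2\bigr).
\]
Each map is the sum of a linear contraction and a compact map, so it is an $\alpha$-contraction with constant $1/2$. Since $S_j^2(h,z)=(0,z/4)$, each of them has the global compact attractor $\{0\}$.

Let $(h_k,z_k)$ be any trajectory, and put $u_k=|h_k|z_k$. Then $z_k=2^{-k}z_0$, and
\begin{equation}\label{rec}
|h_{k+1}|\le2g(u_k)\,|h_k|,\qquad \|u_{k+1}\|\le g(u_k)\,\|u_k\| .
\end{equation}
If $z_0=0$, then $h_1=0$. Otherwise, all the $u_k$ are multiples of $z_0$, so $g(u_k)\le\|Tz_0\|/\|z_0\|<1$. Hence $u_k\to0$, then $g(u_k)\to0$, and finally $h_k\to0$. Thus every trajectory tends to $0$. Theorem \ref{two} applies, and $\M$ exists.

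Now start at $(1,e_n)$ and use the strategy $0101\dots$. Equality holds in (\ref{rec}), and induction gives
\[
|h_k|=2^k\,(1-1/n)^{2^k-1}.
\]
So the $k$-th image of the bounded set $\{(1,e_n):n\ge1\}$ contains points with $|h|$ arbitrarily close to $2^k$. No bounded set attracts it. In particular, Assumption 1 fails, and there is no global compact attractor in the Hilbert metric.

\subsection{The three conditions are independent}\label{indep}

\noindent{\bf Condition (A).} Let $N=1$. Let $X$ consist of the non-decreasing sequences $m=(m_1,m_2,\dots)$ in $\{1,2,\dots,\infty\}$ with $\sup_k m_k=\infty$. It is a $G_\delta$ subset of a compact metrizable product, so it has a complete metric. To obtain $S(m)$, find the first $i$ with $m_i>1$, and replace each of $m_1,\dots,m_i$ by $m_i-1$, where $\infty-1=\infty$. The map $S$ is continuous.

The sets $W_k=\{m:m_k\ge2\}$ are open and closed, increase with $k$, and cover $X$. On $W_k$ the map changes only the first $k$ entries. If $m_k<\infty$, it strictly lowers $(m_k,\dots,m_1)$ in the lexicographic order. So a segment in $W_k$ that starts at $m$ has at most $(m_k)^k$ points. Along segments in $W_k$ whose lengths tend to infinity, all entries after the $k$-th therefore tend to $\infty$, and the last points have a subsequence converging in $X$. Thus each $W_k$ is admissible, and (C) holds.

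If $2\le m_k<\infty$, the trajectory of $m$ leaves $W_k$ at the point
\[
(1,\dots,1,m_{k+1},m_{k+2},\dots),
\]
and all entries of the following point are at least $m_{k+1}-1$. It follows that the closure of every trajectory contains the fixed point $(\infty,\infty,\dots)$, so (B) holds. But if all the $m_k$ are finite, the displayed points tend to $(1,1,\dots)\notin X$ as $k\to\infty$. So (A) fails.

\medskip

\noindent{\bf Condition (B).} Let $X=\{(k,i)\in\mathbb Z^2:0\le i\le k\}$. Put $S_0(k,i)=(k,i+1)$ for $i<k$ and $S_1(k,k)=(k,0)$, and let all other values be $(0,0)$. Bounded sets are finite, so the maps are compact, and (A) and (C) hold. For $k\ge1$, a trajectory stays in the $k$-th column forever only if the strategy is a shift of the periodic string with period $0^k1$. All other trajectories reach $(0,0)$. So each strategy has a finite absorbing set of its own. Yet every column carries a periodic trajectory, so (B) fails. Hence the set $\B$ in Assumption 1$'$ cannot be allowed to depend on $w$.

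Nor can ``compact'' be replaced by ``bounded'' in (B), even for an $\alpha$-contraction. Let
\[
X=\{(i,2^{-i}e_n):1\le i\le n\}\subset\mathbb R\times\ell^2 ,
\]
and let $S$ keep $n$ and increase $i$ by $1$ modulo $n$. The space $X$ is closed and discrete. An infinite bounded set $A$ has $\alpha(A)=2^{-i}\sqrt2$, where $i$ is the least first coordinate shared by infinitely many of its points. Hence $\alpha(S(A))=\alpha(A)/2$. All trajectories are periodic and visit the bounded set $\{i=1\}$, but there is no largest compact invariant set.

\medskip

\noindent{\bf Condition (C).} Let $X=\{0\}\cup\{2^ke_n:n\ge1,\ |k|\le n\}$, a closed subset of $\ell^2$. Put $S(2^ne_n)=0$ for all $n$, and $S(x)=2x$ at all other points. The map is continuous, since the non-zero points are isolated and $\|S(x)\|\le2\|x\|$. Every trajectory reaches $0$, so (A) and (B) hold. The compact set $\{0\}\cup\{2^{-n}e_n:n\ge1\}$ has an unbounded trajectory, so there is no attractor of neighborhoods, and (C) fails.

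In this last example every bounded set $A$ with $S(A)\subset A$ is finite, so $S$ is asymptotically smooth in the sense of \cite{Hale}. Thus asymptotic smoothness cannot take the place of (C) in Theorem \ref{one}, or of Assumption 2 in Theorem \ref{two}. For earlier examples separating the various notions of dissipativity, see \cite{CH,MZ}.

\end{document}
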